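# Single-edit codes over every alphabet with redundancy log n + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chee, Gabrys, Kiah and Nguyen constructed quaternary codes that correct one insertion, deletion or substitution with redundancy $\log n+O(\log\log n)$. Later constructions retained a $\log\log n$ term. We remove it. We obtain redundancy below $\log n+9.54$ for the DNA alphabet, and below $\log n+4\log q+4$ for every alphabet size $q\ge3$ and every length $n$. For fixed $q$ this is optimal up to an additive constant, and redundancy $\log n+O(1)$ is attained with linear-time systematic encoding and decoding. We extend the result to burst edits and to all bounded substring edits that change the letter counts. For arbitrary bounded substring edits, we reduce the coefficient of $\log\log n$ from 8 to 1.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$. Logarithms are binary, and the *redundancy* of a code $C\subseteq\Sigma^n$ is $n\log q-\log|C|$.

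A *$k$-edit*, or $k$-substring edit, replaces a word $u\alpha v$ by $u\beta v$, where $|\alpha|,|\beta|\le k$. Its *position* is $|u|+1$. We use three special cases.

- A *single edit* is a 1-edit: one insertion, deletion or substitution.
- A *$k$-burst edit* inserts, deletes or overwrites exactly $k$ consecutive letters.
- A $k$-edit is *composition-changing* if $\beta$ is not a rearrangement of $\alpha$. This class contains all length-changing $k$-edits and all single substitutions.

Every edit is undone by an edit of the same kind at the same position. Implied constants may depend on $q$ and $k$. Running times count operations on $O(\log n)$-bit integers.

For $n\ge k$, each class contains all single substitutions. The Hamming bound therefore forces redundancy at least
$$\log\bigl(1+(q-1)n\bigr).\tag{1}$$

### Previous results

Levenshtein [6] constructed binary single-edit codes with redundancy at most $\log n+1$. For $q=4$, Cai et al. [1] obtained $\log n+O(\log\log n)$. Gabrys, Guruswami, Ribeiro and Wu [3] sharpened this and extended it to all $q$. Sun and Ge [9] treated burst edits.

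For arbitrary $k$-edits, the best bound is due to Ye and Ge [12], improving on Li et al. [8]. Ye and Ge also achieved $\log n+O(1)$ for length-changing $k$-edits, a class that excludes substitutions.

| Error | Best previous redundancy | This paper |
|---|---|---|
| Single edit, $q=4$ | $\log n+\log\log n+7+o(1)$ [3] | $\log n+9.54$ |
| Single edit, $q\ge3$ | $\log n+O(\log\log n)$ [3] | $\log n+4\log q+4$ |
| $k$-burst edit | $\log n+\log\log n+O(1)$, $q$ a power of 2 [9] | $\log n+O(1)$, all $q$ |
| Composition-changing $k$-edit | $\log n+(8+o(1))\log\log n$ [12] | $\log n+O(1)$ |
| Arbitrary $k$-edit | $\log n+(8+o(1))\log\log n$ [12] | $\log n+\log\log n+O(1)$ |

### New results

Call two distinct words of $\Sigma^n$ *confusable* if they can be turned into a common word by at most one error each. A *sketch* is a function on $\Sigma^n$ that separates every confusable pair. A sketch with $R$ values partitions $\Sigma^n$ into $R$ codes, the largest of which has redundancy at most $\log R$.

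**Theorem 1.** For all $q\ge3$ and $n\ge1$ there is an explicit single-edit sketch with fewer than $15q^4n$ values. For $q\le4$, at most $741n$ values suffice.

**Theorem 2.** For fixed $q\ge2$ and $k\ge1$ there is an explicit sketch with $O(n)$ values for composition-changing $k$-edits. The same holds for $k$-burst edits.

**Theorem 3.** Fix $q$ and $k$. For each error class in Theorems 1 and 2 there are systematic codes with redundancy $\log n+O(1)$ and $O(n)$-time encoding and decoding. For single edits with $q=4$, the encoder uses $\lceil\log_4(741n)\rceil+3$ redundant symbols.

**Theorem 4.** For fixed $q\ge2$ and $k\ge1$ there are codes correcting an arbitrary $k$-edit with redundancy $\log n+\log\log n+O(1)$.

By (1), Theorems 1–3 are optimal up to an additive constant. Corollary 6 determines the optimal redundancy of GC-balanced single-edit codes to the same precision.

### Sources of ideas

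Theorem 1 combines Tenengolts' use of descents [10], Levenshtein's run-based syndrome [7], and the letter weights of [3]. In [3], weights are multiplied by positions and grow like $\log n$ to overcome long runs. We multiply them by descent counts, so constant weights suffice.

Theorem 2 uses the greedy construction from Krieger's marker lemma [4]. For length-changing edits alone, its redundancy bound is that of Ye and Ge. Theorem 4 cuts words at fixed patterns, as in [5, 8, 12].

## 2. Single edits: proof of Theorem 1

We may assume $q\ge4$, since a quaternary sketch restricts to a ternary one.

### The sketch

A *descent* of $x$ is a gap between adjacent letters $x_i>x_{i+1}$. Let $D(x)$ be the number of descents. The *rank* $r_i(x)$ is the number of descents to the left of $x_i$. Equivalently, it is $D(x)$ minus the number of descents to the right of $x_i$. Put
$$w(c)=(q-1)(q-2)+1+2c,\qquad W(x)=\sum_i w(x_i),\qquad A(x)=\sum_i r_i(x)\,w(x_i).$$
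For $q=4$ the weights are $7,9,11,13$. For every letter $c$,
$$w(c)\text{ is odd},\qquad w(c)>c(c+1),\qquad 2(q-1)<w(c)\le q^2-q+1.\tag{2}$$
Set $K=(q^2-q+1)+2(q-1)=q^2+q-1$.

Choose an abelian group $G$ and a map $g:\Sigma\to G$ such that $g(a)+g(b)$ determines the multiset $\{a,b\}$. Such a map is injective.

- For $q=4$, use the values $0,1,3,9$ in $\mathbb Z_{13}$.
- In general, use $g(c)=(c,c^2)\in\mathbb Z_p^2$ for a prime $p$ with $q\le p<2q$. The sum determines $a+b$ and $ab$ modulo $p$, and hence $\{a,b\}$.

The sketch is
$$s(x)=\Bigl(\ \sum_i g(x_i),\quad D(x)\bmod 3,\quad A(x)\bmod Kn\ \Bigr).$$
It has at most $3|G|Kn<15q^4n$ values. For $q=4$ this count is $3\cdot13\cdot19\,n=741n$, which is also less than $15\cdot3^4n$.

### Correctness

Suppose that $x\ne x'$ are confusable and $s(x)=s(x')$. The common corrupted word has length $n-1$, $n$ or $n+1$.

If its length is $n\pm1$, then $x$ and $x'$ have a common subsequence of length $n-1$. (For length $n+1$, delete both inserted letters.) Up to exchanging the two words, $x=uczv$ and $x'=uzc'v$ for letters $c,c'$. The first component of $s$ gives $c=c'$.

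If its length is $n$, then $x$ and $x'$ differ in at most two positions. The first component of $s$ forces them to differ by a swap of two letters.

In both cases we show that
$$0<|A(x)-A(x')|<Kn,\tag{3}$$
which contradicts $s(x)=s(x')$.

**Case 1: $x=uczv$ and $x'=uzcv$.** Since $x\ne x'$, the word $z$ contains a letter other than $c$. Put $y=uzv$. Inserting a letter raises $D$ by 0 or 1. The second component of $s$ therefore gives
$$D(x)=D(x')=D(y)+\varepsilon,\qquad \varepsilon\in\{0,1\}.$$

The letters of $u$ and $v$ have the same ranks in $x$ and $x'$. A letter of $z$ has the same rank in $x'$ as in $y$, and its rank in $x$ is larger by $\varepsilon$.

Let $\rho$ be the rank of the displayed $c$ in $x$. The last letter of $z$ has rank $\rho+D(cz)$ in $x$, so it has rank $\rho+D(cz)-\varepsilon$ in $x'$. The displayed $c$ in $x'$ thus has rank $\rho+D(czc)-\varepsilon$. Hence
$$A(x)-A(x')=\varepsilon W(cz)-w(c)D(czc).\tag{4}$$
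Both terms lie in $[0,(q^2-q+1)n]$, which gives the upper bound in (3).

If $\varepsilon=0$, then (4) is negative. Indeed, $czc$ is nonconstant and begins and ends with the same letter, so it has a descent.

If $\varepsilon=1$, write $cz$ around a circle. Of its $\ell=|cz|$ gaps, exactly $D(czc)$ are descents. The other $t=\ell-D(czc)\ge1$ gaps cut the circle into $t$ strictly decreasing arcs. The letters of an arc are distinct, so by (2)
$$\sum_{b\text{ in the arc}}\bigl(w(c)-w(b)\bigr)\le2(1+\dots+c)=c(c+1)<w(c).$$
Summing over the arcs gives $\ell\,w(c)-W(cz)<t\,w(c)$. Thus (4) is positive.

**Case 2: $x=uczbv$ and $x'=ubzcv$, with letters $c>b$.** Put $y=ubzbv$ and $e=w(c)-w(b)$. Then $e$ is even and $0<e\le2(q-1)$.

The word $x$ arises from $y$ by raising the letter at position $i=|u|+1$. This can only destroy a descent immediately to its left or create one immediately to its right. Let $\eta,\zeta\in\{0,1\}$ indicate these two events, and put $\varepsilon=\zeta-\eta$. Then $D(x)=D(y)+\varepsilon$ and
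$$A(x)-A(y)=e\,r_i(y)-\eta\,w(c)+\varepsilon\sum_{j>i}w(y_j).$$
Define $\eta',\zeta',\varepsilon'$ in the same way for $x'$. The second component of $s$ gives $\varepsilon=\varepsilon'$. Subtracting the two formulas,
$$A(x)-A(x')=\varepsilon W(zb)-e\,D(bzb)-(\eta-\eta')w(c).\tag{5}$$

Suppose $\varepsilon=\pm1$. Then $\varepsilon$ determines $\eta$, so $\eta=\eta'$. By (2),
$$W(zb)>e|zb|\ge e\,D(bzb).$$
So (5) is nonzero, and its absolute value is at most $K(n-1)$.

Suppose $\varepsilon=0$. Then (5) has absolute value at most $e(n-1)+w(c)<Kn$. Since $e$ is even and $w(c)$ is odd, it can vanish only if $\eta=\eta'$ and $D(bzb)=0$. The latter means that $bzb$ is constant. Raising its first letter then creates a descent on the right, so $\eta=\zeta=1$. Its last letter has no descent immediately to its left, so $\eta'=0$. This contradicts $\eta=\eta'$.

Thus (3) holds in all cases. ∎

### Decoding

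Given a corrupted word $y$ and the value $s(x)$, test the $O(n)$ words of length $n$ within one edit of $y$. Precompute $D$, $W$, $A$ and $\sum g$ for all prefixes and suffixes of $y$. Each test then takes constant time, by the identity
$$A(uv)=A(u)+A(v)+\bigl(D(uv)-D(v)\bigr)W(v).$$

## 3. Composition-changing edits: proof of Theorem 2

We prove a stronger statement, which is also needed for Theorem 4.

**Proposition 5.** Fix $q$ and $k$. For every integer $L\ge1$ there is an explicit map $s_L$ on $\Sigma^*$ with $O(L)$ values and the following property. Let $x,x'$ have equal length, and let each arise from $y$ by at most one composition-changing $k$-edit. If both edits occur, assume their positions differ by at most $L$. Then $s_L(x)=s_L(x')$ implies $x=x'$.

### Markers

Put $N=k+1$. Extend each word infinitely in both directions by a blank symbol. The *window* at $i$ is $x_i\cdots x_{i+2N}$. Call $i$ *aperiodic* if its window has no period at most $N$.

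Two aperiodic positions at distance $1\le p\le N$ have different windows, since equal windows would have period $p$.

List all possible windows in a fixed order. In round $t$, simultaneously mark every aperiodic position that has the $t$-th window and has no previously marked position within distance $N$. Let $S(x)$ be the final set of marked positions, called *markers*. The *label* of a marker $m$ is $x_{m-3N}\cdots x_{m+3N}$.

The markers have four properties.

- **(M1)** They lie in $[1-2N,|x|]$ and are more than $N$ apart.
- **(M2)** Every aperiodic position is within distance $N$ of a marker.
- **(M3)** Whether $i$ is a marker is decided by a translation-invariant rule from the letters within a constant distance of $i$.
- **(M4)** A word is determined by its markers and their labels.

(M1) and (M2) follow from the construction and the observation about windows. For (M3), induction shows that the status of $i$ after round $t$ depends only on letters within distance $(t+1)N$. The number of rounds is constant.

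To prove (M4), suppose $x\ne x'$ have the same markers and labels. Let $j$ be the first position at which they differ. If $j-2N$ were aperiodic in either word, then by (M2) some label would cover $j$, which is impossible. So the windows at $j-2N$ in $x$ and $x'$ have periods $p,p'\le N$, respectively. Then
$$x_j=x_{j-p}=x'_{j-p}=x'_{j-p-p'}=x_{j-p-p'}=x_{j-p'}=x'_{j-p'}=x'_j,$$
a contradiction.

### The effect of an edit

In this section, put $M=N^q$. Give the letter $c$ weight $M+N^c$, and give the blank weight 0. Let $W(x)$ be the total weight of $x$, and let $W_x(i)$ be the weight of its positions up to and including $i$.

If $|\alpha|\le k$, the base-$N$ digits of $W(\alpha)$ are the letter counts and the length of $\alpha$. Hence a composition-changing $k$-edit changes $W$ by an integer $e$ with
$$0<|e|<NM.\tag{6}$$

Define
$$U(x)=|S(x)|,\qquad F(x)=\sum_{m\in S(x)}W_x(m).$$
Let $x$ arise from $y$ by a composition-changing $k$-edit at position $i$. Put
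$$d=|x|-|y|,\qquad e=W(x)-W(y),\qquad\varepsilon=U(x)-U(y).$$
By (M3), there is a constant $R$ such that the following hold.

- To the left of $i-R$, the two words have the same markers, labels and prefix weights.
- The markers of $x$ to the right of $i+R+d$ are exactly the markers of $y$ to the right of $i+R$, shifted by $d$. Their labels are unchanged, and their prefix weights change by $e$.

Each word has $O(1)$ other markers, and each of those has prefix weight $W_y(i)+O(1)$. Therefore $\varepsilon=O(1)$ and
$$F(x)-F(y)=\varepsilon W_y(i)+e\,\bigl|S(y)\cap(i,\infty)\bigr|+O(1).\tag{7}$$

### Proof of Proposition 5

Let $P$ be a sufficiently large constant. The implied constants used to choose $P$ below do not depend on $P$.

List the markers of $x$ as $m_1<m_2<\cdots$, with labels $\lambda_1,\lambda_2,\dots$. Let $\Lambda(x)$ record the parity of the number of occurrences of each possible triple
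$$(j\bmod P,\ m_j\bmod P,\ \lambda_j).$$
This table has constant size. So
$$s_L(x)=\bigl(W(x)\bmod P,\ U(x)\bmod P,\ F(x)\bmod PL,\ \Lambda(x)\bigr)$$
has $O(L)$ values.

Suppose $s_L(x)=s_L(x')$. Edits change $W$ and $U$ by $O(1)$, so $W(x)=W(x')$ and $U(x)=U(x')$. Thus the two words have the same $d$, $e$ and $\varepsilon$ relative to $y$. If $e=0$, then (6) gives $x=y=x'$.

Otherwise both edits occur, say at positions $i\le i'$. Put $t=|S(y)\cap(i,i']|$. By (7),
$$F(x')-F(x)=\varepsilon\bigl(W_y(i')-W_y(i)\bigr)-e\,t+O(1).$$
This is $O(L)$ and divisible by $PL$, so it is zero.

If $\varepsilon=0$, it follows that $t=O(1)$. If $\varepsilon\ne0$, then (6) and (M1) give
$$M(i'-i)\le|e|\,t+O(1)\le\frac{NM}{N+1}(i'-i)+O(1).$$
Hence $i'-i=O(1)$, and again $t=O(1)$.

Now compare the labelled marker lists of $x$ and $x'$, which have equal length. The markers of $y$ to the left of $i-R$ give a common initial segment. Those to the right of $i'+R$ give a common final segment. The remaining indices form an interval $J$ of size $t+O(1)=O(1)$.

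Moreover, $|m_j-m'_j|=O(1)$ for $j\in J$:

- If $\varepsilon\ne0$, all these markers are within $O(1)$ of $i$.
- If $\varepsilon=0$, both $m_j$ and $m'_j$ are within $O(1)$ of the $j$-th marker of $y$.

The common segments cancel in the equation $\Lambda(x)=\Lambda(x')$. The indices in $J$ are distinct modulo $P$, so $\lambda_j=\lambda'_j$ and $m_j\equiv m'_j\pmod P$ for each $j\in J$. As $P$ is large, $m_j=m'_j$. By (M4), $x=x'$. ∎

### Proof of Theorem 2

For composition-changing edits, take $L=n$.

For burst edits, define the *tagged word* $\tilde x$ over $\Sigma\times\mathbb Z_k$ by $\tilde x_j=(x_j,j\bmod k)$. Inserting or deleting exactly $k$ letters preserves all later tags, so it induces a length-changing $k$-edit of $\tilde x$. A nontrivial length-preserving $k$-edit changes the composition of $\tilde x$, because the affected letters have distinct tags. Hence $s_n(\tilde x)$ is a sketch for $k$-burst edits. ∎

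By (M3), these sketches are computable in linear time. Decoding also takes linear time. There are $O(n)$ candidate edits of the received word, and for each one the nearby markers are recomputed in constant time. The contributions of the other markers come from precomputed prefix and suffix sums. On the right of the edit, their indices, positions and prefix weights simply shift by $\varepsilon$, $d$ and $e$.

## 4. Encoders

### Proof of Theorem 3

Protecting an appended sketch with a second code would cost $\Theta(\log\log n)$ bits. We leave the sketch unprotected and use a constant-length separator, in the spirit of [1, 10].

Let $\kappa(x)\in\Sigma^k$ list the sums, modulo $q$, of the letters in each residue class of positions modulo $k$. It separates distinct words of equal length that differ only within $k$ consecutive positions.

Let $s$ be the relevant sketch, with at most $cn$ values on each length up to $n$. Put $r=\lceil\log_q(cn)\rceil$ and $m=n-r-4k+1$, and assume $m\ge1$. Encode $x\in\Sigma^m$ as
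$$z=\hat x\,\langle s(\hat x)\rangle,\qquad \hat x=x\,0^k1^k\,\kappa(x)\,0^{k-1},$$
where $\langle\cdot\rangle$ is an $r$-symbol representation.

Given a received word $y$, the decoder tests whether it begins with $x'0^k1^k\kappa(x')$ for some $x'\in\Sigma^m$.

*If the test succeeds, the decoder outputs $x'$.* This is clearly correct unless the edit has position at most $m$. In that case put $d=|y|-|z|$, so that $y_j=z_{j-d}$ for all $j\ge m+k$. If $d>0$, then $y_{m+k+1}=0$. If $d<0$, then $y_{m+k}=1$. Both contradict the test, so $d=0$. The $\kappa$ field is then intact, which gives $\kappa(x')=\kappa(x)$ and hence $x'=x$.

*If the test fails, the decoder uses the sketch.* The edit must have position at most $m+3k$, so it lies wholly within $\hat x$. The last $r$ symbols of $y$ give $s(\hat x)$, and the rest of $y$ is $\hat x$ after one edit. The sketch decoder recovers $\hat x$.

All steps take linear time, and the redundancy is $r+4k-1$ symbols. Taking $k=1$, $q=4$ and $c=741$ gives the last assertion. ∎

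### GC-balanced codes

A DNA word is *GC-balanced* if exactly half of its letters are G or C. The GC-balanced single-edit encoder of [1] has redundancy $3\lceil\log n\rceil+2$. Theorem 1 applies to all words, so it gives the optimal value up to a constant. For the binary balanced analogue, see [11].

**Corollary 6.** Let $n$ be even and put $B=2^n\binom n{n/2}$. The largest GC-balanced single-edit code has size between $B/(741n)$ and $B/(n+1)$. The optimal redundancy is therefore $\frac32\log n+O(1)$, and this is attained with polynomial-time encoding and decoding.

*Proof.* There are $B$ balanced words, and Theorem 1 partitions them into at most $741n$ codes.

For the upper bound, fix the set of GC positions. The codewords with that set form a binary code correcting one substitution, so there are at most $2^n/(n+1)$ of them. Stirling's formula gives the stated redundancy.

To encode, assign to each prefix a state consisting of its last letter, its GC count, $D$, $\sum g$ and $A\bmod19n$. There are polynomially many states, and the next state is determined by the next letter. Dynamic programming therefore counts the balanced completions of any prefix with any prescribed sketch. These counts identify a largest class and allow its words to be ranked and unranked lexicographically [2]. ∎

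## 5. Arbitrary substring edits: proof of Theorem 4

We may assume $n$ is large. We first locate the edit to within $O(\log n)$ positions and then apply Proposition 5.

### A statistic that detects every length-preserving edit

Put $Q=q^k$, and identify the values of $\kappa$ with $1,\dots,Q$. Put $H=3Q$ and $T=2kQH^4$. Consider the five patterns
$$p_\tau=0^T\,1\,0^\tau\,1,\qquad\tau=0,\dots,4.$$
In any word, all occurrences of these patterns are pairwise disjoint. This is because an occurrence starts with $T$ zeros, while every nonempty proper suffix of a pattern reaches a 1 after fewer than $T$ zeros.

For each $\tau$, cut $x$ immediately after every occurrence of $p_\tau$. Call the parts *$\tau$-pieces*, allowing the last one to be empty. For each $\tau$-piece $z$, place mass $H^\tau\kappa(z)$ at its right endpoint. Let $\mu_x$ be the sum of these masses over all $\tau$, and set
$$a(x)=\sum_j\mu_x(j),\qquad V(x)=\sum_j j\,\mu_x(j).$$

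Consider a $k$-edit from $y=u\alpha v$ to $x=u\beta v$ at position $i$. Put $d=|x|-|y|$ and $\delta=a(x)-a(y)$.

**Claim.** We have $\delta=O(1)$. If $d=0$ and $x\ne y$, then $\delta\ne0$.

*Proof.* Call an occurrence of a pattern *touched* if it lies neither within $u$ nor within $v$. Occurrences are disjoint and longer than $k$, so each of $x$ and $y$ has at most two touched occurrences.

For each $\tau$, consider the stretch from the end of the last $p_\tau$ in $u$ to the end of the first $p_\tau$ in $v$. Use the corresponding end of the word if an occurrence is missing. Outside this stretch, the $\tau$-pieces of $x$ and $y$ agree. Inside it, each word has at most three $\tau$-pieces. Hence
$$\delta=\sum_{\tau=0}^4H^\tau\delta_\tau,\qquad|\delta_\tau|<H,$$
where $\delta_\tau$ is the change in the sum of $\kappa$ over the $\tau$-pieces. So $\delta=O(1)$, and $\delta=0$ only if every $\delta_\tau=0$.

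There are five patterns and at most four touched occurrences, so some $p_\tau$ is touched in neither word. Its stretch is a single piece in each word. If $d=0$ and $x\ne y$, these two pieces are distinct, have equal length, and differ only within $k$ consecutive positions. Thus $\delta_\tau\ne0$. ∎

### Dense words

Put $L=\lceil C\log n\rceil$. Call $x\in\Sigma^n$ *dense* if every substring of length $L$ contains at least $\gamma L$ occurrences of each pattern.

Such a substring contains $\lfloor L/(T+6)\rfloor$ disjoint slots of length $T+6$. In a uniformly random word, each slot independently begins with $p_\tau$ with probability at least $q^{-T-6}$. By the Chernoff bound and a union bound, at least half of all words are dense, for a small constant $\gamma>0$ and a large constant $C$.

Let $x$ be dense and related to $y$ as above. The five stretches lie within $O(L)$ of $i$ and carry total mass $O(1)$. Earlier masses stay fixed, and later masses shift by $d$. Therefore
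$$V(x)-V(y)=\delta i+d\,\mu_y\bigl((i,\infty)\bigr)+O(L).\tag{8}$$
Also, for $i\le i'\le|y|+1$,
$$\gamma(i'-i)-O(L)\ \le\ \mu_y\bigl((i,i']\bigr)\ \le\ \frac{i'-i}{2k}+O(1).\tag{9}$$
The lower bound holds because $v$ is a substring of the dense word $x$. For the upper bound, note that apart from the final position, masses are at least $T$ apart and each is at most $QH^4=T/(2k)$.

### The code

Let $E$ be a sufficiently large integer constant. Partition the dense words according to
$$a(x)\bmod E,\qquad\lfloor V(x)/L\rfloor\bmod E\lceil n/L\rceil,\qquad s_{EL}(x),\qquad s_{EL}(\tilde x).$$
There are $O(n/L)\cdot O(L)^2=O(n\log n)$ classes. The largest has redundancy at most $\log n+\log\log n+O(1)$.

Suppose $x,x'$ lie in one class and arise from $y$ by $k$-edits, possibly trivial, at positions $i\le i'$. They have the same $d$. By the first component they also have the same $\delta$. If $d=\delta=0$, the Claim gives $x=y=x'$.

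Otherwise, (8) gives
$$V(x')-V(x)=\delta(i'-i)-d\,\mu_y\bigl((i,i']\bigr)+O(L).$$
This is $O(n)$. The second component therefore forces $\lfloor V(x)/L\rfloor=\lfloor V(x')/L\rfloor$, so $|V(x')-V(x)|<L$.

On the other hand, (9) shows that $|V(x')-V(x)|$ is at least

- $(i'-i)/2-O(L)$ if $\delta\ne0$, since $|d|\le k$;
- $\gamma(i'-i)-O(L)$ if $\delta=0$, since then $d\ne0$.

Hence $i'-i=O(L)$, with a constant independent of $E$. As $E$ is large, $i'-i\le EL$.

If $d\ne0$, both edits are composition-changing, and Proposition 5 gives $x=x'$. If $d=0$, Proposition 5 applies to the tagged words and gives $\tilde x=\tilde x'$. So every class corrects one $k$-edit. ∎

## 6. What remains open

We have not determined the optimal additive constants. For quaternary single-edit codes, the optimal redundancy lies between $\log n+\log3$ and $\log n+9.54$. At short lengths, earlier constructions can still use less redundancy than ours.

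We also do not know whether the $\log\log n$ term in Theorem 4 is necessary. By Theorem 2, it disappears once edits that merely rearrange letters are excluded.

## References

1. K. Cai, Y. M. Chee, R. Gabrys, H. M. Kiah and T. T. Nguyen, *Optimal codes correcting a single indel/edit for DNA-based data storage*, arXiv:1910.06501. Journal version: IEEE Trans. Inf. Theory 67 (2021), 3438–3451.
2. T. M. Cover, *Enumerative source encoding*, IEEE Trans. Inf. Theory 19 (1973).
3. R. Gabrys, V. Guruswami, J. Ribeiro and K. Wu, *Beyond single-deletion correcting codes: substitutions and transpositions*, arXiv:2112.09971.
4. W. Krieger, *On the subsystems of topological Markov chains*, Ergodic Theory Dynam. Systems 2 (1982).
5. A. Lenz and N. Polyanskii, *Optimal codes correcting a burst of deletions of variable length*, Proc. IEEE ISIT, 2020.
6. V. I. Levenshtein, *Binary codes capable of correcting deletions, insertions, and reversals*, Soviet Physics Doklady 10 (1966).
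7. V. I. Levenshtein, *Asymptotically optimum binary code with correction for losses of one or two adjacent bits*, Problemy Kibernetiki 19 (1967).
8. Y. Li, Y. Tang, H. Lou, R. Gabrys and F. Farnoud, *Asymptotically optimal codes correcting one substring edit*, arXiv:2507.13808.
9. Y. Sun and G. Ge, *Codes for correcting a burst of edits using weighted-summation VT sketch*, IEEE Trans. Inf. Theory 71 (2025). Theorem 12, as quoted in [12].
10. G. Tenengolts, *Nonbinary codes, correcting single deletion or insertion*, IEEE Trans. Inf. Theory 30 (1984).
11. R. Wu and X. Zhang, *Balanced reconstruction codes for single edits*, arXiv:2207.00832.
12. Z. Ye and G. Ge, *Substring edit correcting codes and optimal single burst-deletion correcting codes*, arXiv:2610.05696.
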